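\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{On the $KO$-rings of toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZK}{\mathcal{Z}_K}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Row}{\mathrm{Row}(\lambda_2)}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\begin{abstract}
We determine the ring $KO^*(M)$ of every toric manifold $M$ from its simplicial complex and its characteristic matrix. This removes the hypothesis of vanishing $Sq^2$-homology under which Astey et al.\ computed the ring. We also lift the additive formula of Cai, Choi and Park for the Witt groups of $M$ to an isomorphism of rings. Both results hold over any homology sphere, and hence for all complete non-singular toric varieties.
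\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a simplicial complex on $[m]=\{1,\dots,m\}$, with moment-angle complex
\[
\ZK=\{q\in (D^2)^m\mid \{i\mid |q_i|<1\}\in K\}.
\]
Suppose that $K$ is a homology $(n-1)$-sphere, meaning that the link of each face $\sigma$, the empty one included, has the integral homology of $S^{n-1-|\sigma|}$. Let $\lambda$ be a \emph{characteristic matrix}: an integer $n\times m$ matrix whose columns indexed by any maximal face form a basis of $\Z^n$. The kernel $H$ of $\lambda\colon T^m\to T^n$ acts freely on $\ZK$, and we call $M=\ZK/H$ a \emph{toric manifold}. For $K$ dual to the boundary of a simple polytope, these are the manifolds of Davis and Januszkiewicz \cite{DJ91}. The wider class contains all complete non-singular toric varieties (see \cite{BP15}).

Write $KU$ for complex $K$-theory, and let $t\in KU^{-2}(pt)$ and $\eta\in KO^{-1}(pt)$ be the usual generators. We grade $KO^*$ by $\Z_8$ using Bott periodicity. For $p\in\Z_4$, complexification $c$ and realification $r$ give maps
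\[
c_p=t^pc\colon KO^{2p}(M)\to KU^0(M),\qquad r_p=r\circ t^{-p}\colon KU^0(M)\to KO^{2p}(M).
\]
The cokernels $W^p(M)$ of the maps $r_p$ form the \emph{Witt ring} $W^*(M)$. Because $KU^1(M)=0$, the Bott sequence gives
\begin{equation}\label{eq:bott}
\ker r_p=\im c_{p-1},\qquad
\eta\colon W^p\xrightarrow{\ \cong\ }KO^{2p-1},\qquad
\eta^2\colon W^{p+1}\xrightarrow{\ \cong\ }\ker c_p .
\end{equation}

Bahri and Bendersky \cite{BB00} expressed the groups $KO^*(M)$ through the $Sq^2$-homology of $M$, and Cai, Choi and Park made the answer combinatorial. Identify $\omega\in\Z_2^m$ with a subset of $[m]$, let $K_\omega$ be the full subcomplex on $\omega$, and let $\Row\subset\Z_2^m$ be the row space of $\lambda$ modulo $2$.

\begin{thm}[\cite{CCP}]\label{thm:CCP}
If $K$ is dual to the boundary of a simple polytope, there are additive isomorphisms
\[
W^p(M)\cong\bigoplus_{k\in\Z}\ \bigoplus_{\omega\in\Row}\widetilde H^{p-1+4k}(K_\omega;\Z_2).
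\]
\end{thm}

Much less is known about products. Astey et al.\ \cite{KOtoric} asked for a $KO$-analogue of the Danilov--Jurkiewicz presentation, and found one when the reduced $Sq^2$-homology of $M$ vanishes. Civan and Ray \cite{CR05} treated several families of Bott towers. On the algebraic side, Liu and Peng \cite{LP25} gave an additive decomposition of the Milnor--Witt motive of a shellable toric variety, and Liu, Liu and Xu \cite{LLX26} gave an algorithm for Chow--Witt rings over real closed fields.

The difficulty in general is that products can land in $\ker c_p$, where complex $K$-theory does not see them. For instance $KO^0(\C P^5)=\Z[\xi]/(2\xi^3,\xi^4)$ by \cite{Fuj67}, and the map from this ring onto its image $\Z[\xi]/(\xi^3)$ in $KU^0$ has no multiplicative section.

\subsection{Main Results}
Let $P$ be the nerve of the poset $K$, and let $P_\omega$ be the nerve of $\{\sigma\in K\mid\sigma\cap\omega\neq\emptyset\}$. In the polytopal case $P$ is the polytope and $P_\omega$ is the union of the facets indexed by $\omega$. Since $P$ is contractible and $P_\omega\simeq K_\omega$, we have
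\[
\HH^p:=\bigoplus_{\omega\in\Row}H^p(P,P_\omega;\Z_2)=\bigoplus_{\omega\in\Row}\widetilde H^{p-1}(K_\omega;\Z_2).
\]
We make $\HH^*$ a ring by the cup product followed by restriction:
\[
H^p(P,P_\omega)\otimes H^{q}(P,P_{\omega'})\to H^{p+q}(P,P_\omega\cup P_{\omega'})\to H^{p+q}(P,P_{\omega+\omega'}).
\]
A product of this kind was found by Choi and Park \cite{CP20} for the cohomology of real toric spaces with $2$ inverted.

\begin{thm}\label{thm:W}
For every toric manifold $M$ there is a ring isomorphism $\Theta\colon\HH^*\to W^*(M)$ that takes $\HH^p$ into $W^{p\bmod 4}(M)$.
\end{thm}

The proof does not use Theorem \ref{thm:CCP}.

\begin{cor}\label{cor:Sq}
If $K$ is dual to the boundary of a simple polytope, then $W^*(M)$ is isomorphic to the homology ring of $(H^*(M;\Z_2),Sq^2)$. In particular it depends only on the graded ring $H^*(M;\Z_2)$.
\end{cor}

We turn to the whole ring $KO^*(M)$. For the following definitions $K$ is any simplicial complex on $[m]$, and we allow $\{i\}\notin K$. Put $e_i=y_i-y_i^{-1}$ and
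\begin{align*}
R&=\Z[y_1^{\pm1},\dots,y_m^{\pm1}]\Big/\Big(\prod_{i\in\tau}e_i\ \Big|\ \tau\notin K\Big),\\
B&=(R\otimes R)\Big/\Big(\prod_{i\in\tau}f_i\ \Big|\ \tau\notin K,\ f_i\in\{e_i\otimes1,1\otimes e_i\}\Big).
\end{align*}
On both rings a bar denotes the involution inverting all variables. Let $s\colon B\to B$ exchange the factors, and let $\Delta\colon R\to B$ be the ring homomorphism $y^v\mapsto y^v\otimes y^v$. For $\omega\in\Z_2^m$ let $R_\omega$ be the span of the $y^v$ with $v\equiv\omega\bmod 2$, and let $B_\omega$ be the image of $R_\omega\otimes R_\omega$. Put $\Gamma_\omega=B_\omega/(1+s)B_\omega$. For $p\in\Z_4$ put
\[
\epsilon=\epsilon_p=(-1)^p,\qquad \delta=\delta_p=\frac{1-\epsilon}{2},\qquad
\gamma=\gamma_p=\begin{cases}1&p=1,2,\\0&p=0,3.\end{cases}
\]
A \emph{quadruple} of degree $(p,\omega)$ is an element $(x,\Lambda,g,z)$ of $R_\omega\times B_\omega\times\Gamma_\omega\times R_\omega$ such that
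\begin{enumerate}
\item[(Q1)] $\bar x=\epsilon x$;
\item[(Q2)] $(1+s)\Lambda=x\otimes x-\Delta x$;
\item[(Q3)] $(1-s)g=\bar\Lambda-\Lambda-\delta\,\Delta x$;
\item[(Q4)] $g+\bar g=\Delta(z+\gamma x)$ in $\Gamma_\omega$;
\item[(Q5)] $\bar z=-\epsilon z$.
\end{enumerate}
Let $E^p_\omega$ be the set of such quadruples modulo the moves
\begin{equation}\label{eq:move}
(x,\Lambda,g,z)\sim(x,\ \Lambda+(1-s)k,\ g+\bar k-k+\Delta u,\ z+u-\epsilon\bar u)
\end{equation}
with $k\in B_\omega$ and $u\in R_\omega$. For $\xi=(x,\Lambda,g,z)$ of degree $(p,\omega)$ and $\xi'=(x',\Lambda',g',z')$, write $D=\Delta x$ and $X'=x'\otimes x'$, and define
\begin{align}
\xi+\xi'&=(x+x',\ \Lambda+\Lambda'+x\otimes x',\ g+g',\ z+z'),\label{eq:sum}\\
\xi\,\xi'&=(xx',\ \Lambda X'+D\Lambda',\ gX'+\epsilon Dg'-\delta D\Lambda',\ zx'+xz').\label{eq:prod}
\end{align}
The degrees must agree in \eqref{eq:sum}, and they add in \eqref{eq:prod}. We will see that $E=\bigoplus_{p,\omega}E^p_\omega$ is a commutative ring. It contains the elements $\nu_{\pm1}=(0,0,0,2)\in E^{\pm1}_0$ and, for $v\in\Z^m$, the elements
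\[
\rho_p(v)=\big(y^v+\epsilon y^{-v},\ \ \delta\, y^{-v}\!\otimes y^{-v}+\epsilon\, y^v\!\otimes y^{-v},\ \ \epsilon\, y^{-v}\!\otimes y^v,\ \ \gamma(y^v-\epsilon y^{-v})\big)
\]
of degree $(p,v\bmod 2)$.

\begin{thm}\label{thm:main}
Let $M$ be any toric manifold, and let $E^\lambda$ be the sum of the $E^p_\omega$ with $p\in\Z_4$ and $\omega\in\Row$. Give $E^p_\omega$ degree $2p$ and $\eta$ degree $-1$. There is an isomorphism of graded rings
\[
KO^*(M)\cong E^\lambda[\eta]\big/\big(\nu_1,\ \ \rho_p(v+\ell)-\rho_p(v),\ \ \eta\,\rho_p(v),\ \ \eta^2-\nu_{-1}\big),
\]
where $p\in\Z_4$, $\ell$ is a row of $\lambda$, and $v\in\Z^m$ reduces to an element of $\Row$.
\end{thm}

This is deduced from an equivariant statement with no hypothesis on $K$. Let $G=T^m$ act on $\ZK$ through squares, $(y\cdot q)_i=y_i^2q_i$.

\begin{thm}\label{thm:G}
For every simplicial complex $K$ we have $KU^0_G(\ZK)=R$, and there is a ring isomorphism
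\[
\bigoplus_{p\in\Z_4}KO^{2p}_G(\ZK)\cong E/(\nu_1).
\]
It takes $c_p$ to the first component, $r_p(y^v)$ to $\rho_p(v)$, and $\eta^2$ to $\nu_{-1}$.
\end{thm}

For a real bundle, $x$ is the complexification, $\Lambda$ records an ordering of its weights, and $(g,z)$ is a determinant of the real structure. Determinants of this type are modelled on the stable quadratic modules of Muro and Tonks \cite{MT07}, and the shape of \eqref{eq:sum} and \eqref{eq:prod} comes from the quadratic algebra of Baues, Jibladze and Pirashvili \cite{BJP08}. Square roots of line bundles appear as a computational device in \cite{KOtoric}. The use of Tate cohomology, with and without twists, follows Bousfield \cite{Bou05} and Zibrowius \cite{Zib14,Zib15}.

Section \ref{sec:red} reduces the problem from $M$ to $\ZK$. Theorem \ref{thm:W} and Corollary \ref{cor:Sq} are proved in Section \ref{sec:W}. The algebra of quadruples is developed in Section \ref{sec:E}, and Theorems \ref{thm:main} and \ref{thm:G} are proved in Section \ref{sec:KO}.

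\section{The $K$-theory of moment-angle complexes}\label{sec:red}
For an abelian group $N$ with involution, its Tate cohomology groups are
\[
h^{\pm}(N)=\{x\mid\bar x=\pm x\}/\{u\pm\bar u\mid u\in N\}.
\]
They vanish if $N=N'\oplus\overline{N'}$, in which case we call $N$ \emph{induced}. If $N$ is a ring, so is $h^*(N)=h^+(N)\oplus h^-(N)$.

The Bott sequence also holds equivariantly, since its derivation in \cite[\S3]{Ati66} uses only $(1,1)$-periodicity (see \cite{Ati68}). Thus \eqref{eq:bott} is valid for any compact $G$-space with $KU^1_G=0$. We also have $c_pr_p(u)=u+\epsilon_p\bar u$, and $r_pc_{p+1}=\eta^2$ because $r(t)=\eta^2$. The following lemma is Bousfield's \cite[Lemma 4.7]{Bou05}; we include the proof as we need it equivariantly.

\begin{lem}\label{lem:Bou}
If $KU^1_G=0$, then $(c_p,c_{p+2})\colon W^p\oplus W^{p+2}\to h^{\epsilon_p}(KU_G^0)$ is an isomorphism. Hence $W^*\cong h^*(KU^0_G)$ as rings.
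\end{lem}
\begin{proof}
If $\bar x=\epsilon_px$, then $c_{p+1}r_{p+1}x=0$. So $r_{p+1}x=\eta^2\xi'=r_{p+1}c_{p+2}\xi'$ for some $\xi'$, and $x-c_{p+2}\xi'\in\ker r_{p+1}=\im c_p$. This proves surjectivity. If $c_p\xi+c_{p+2}\xi'=c_pr_pu$, applying $r_{p+1}$ gives $\eta^2\xi'=0$, so $\xi'$ vanishes in $W^{p+2}$. By symmetry $\xi$ vanishes in $W^p$.
\end{proof}

\subsection{The rings $R$ and $B$}
For $\sigma\in K$ let $G_\sigma=\{y\in G\mid y_i^2=1\text{ for }i\notin\sigma\}$, with character group $\widehat G_\sigma$. The rings $R(\sigma)=\Z[\widehat G_\sigma]$ and $B(\sigma)=R(\sigma)\otimes R(\sigma)$ are quotients of $R$ and $B$, and they form contravariant functors on the poset $K$. Put $\Gamma=B/(1+s)B$, and define $\Gamma(\sigma)$ likewise.

\begin{lem}\label{lem:RB}
The following hold, and they hold in each degree $\omega$ separately.
\begin{enumerate}
\item[(a)] There is a splitting $R=\bigoplus_{\tau\in K}N_\tau$ for which $R\to R(\sigma)$ is the projection to $\bigoplus_{\tau\subset\sigma}N_\tau$. Hence $R=\lim R(\sigma)$, and the higher limits vanish. The same is true of $B$ and $\Gamma$.
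\item[(b)] The sequence $0\to R/2R\xrightarrow{\Delta}\Gamma\xrightarrow{1-s}B\xrightarrow{1+s}B$ is exact, and $x\otimes x-\Delta x\in(1+s)B$ for all $x\in R$. The same is true at each $\sigma\in K$.
\end{enumerate}
\end{lem}
\begin{proof}
For $j\in\Z$ let $\hat\jmath\in\{0,1\}$ be its residue. The ring $\Z[y^{\pm1}]$ has a basis consisting of $1$, $y$ and the differences $y^j-y^{\hat\jmath}$ with $j\notin\{0,1\}$. The differences span the ideal $(e)$. Similarly $\Z[y^{\pm1}]^{\otimes2}$ has a basis consisting of the $y^j\otimes y^{j'}$ with $j,j'\in\{0,1\}$ and, for all other pairs, the differences $y^j\otimes y^{j'}-y^{\hat\jmath}\otimes y^{\hat\jmath'}$. These differences span $(e\otimes1,1\otimes e)$.

Take products of such basis elements over $i\in[m]$. The \emph{support} of a product is the set of $i$ whose factor is a difference. The products with support in $K$ form bases of $R$ and $B$, and those with support contained in $\sigma$ form bases of $R(\sigma)$ and $B(\sigma)$. This gives the splittings. The derived limits of the $\tau$-summand are the cohomology groups, with constant coefficients, of the contractible poset $\{\sigma\in K\mid\sigma\supset\tau\}$. This proves (a).

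The involution $s$ permutes the basis of $B$, preserving supports. Its fixed basis elements are the images under $\Delta$ of the basis of $R$. This gives the exact sequence. For $x=\sum n_vy^v$, the last claim follows from $n_v^2\equiv n_v\bmod2$.
\end{proof}

The next statement is a form of the known description of equivariant $K$-theory (compare \cite{VV03}).

\begin{prop}\label{prop:KU}
The natural map $\Z[\widehat G]\to KU_G^0(\ZK)$ induces an isomorphism $R\cong KU^0_G(\ZK)$, and $KU^1_G(\ZK)=0$.
\end{prop}
\begin{proof}
If $\tau\notin K$, the bundle $\bigoplus_{i\in\tau}y_i^2$ has the nowhere vanishing section $(q_i)_{i\in\tau}$. Its Euler class is therefore zero, so the map factors through $R$. Restriction to the orbits $G/G_\sigma$ and Lemma \ref{lem:RB}(a) show that $R$ injects.

For the rest, induct on the number of faces, starting with $\mathcal Z_{\{\emptyset\}}=G/G_\emptyset$. Removing a maximal face $\sigma$ removes the open set $G\times_{G_\sigma}\C^\sigma$. By the Thom isomorphism \cite{Seg68}, the relative $K$-theory lies in even degrees and is generated over $\Z[\widehat G]$ by a Thom class. This class maps to $\prod_{i\in\sigma}(1-y_i^2)$ up to a unit. The exact sequence of the pair completes the induction.
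\end{proof}

The subgroup $G_\emptyset=\{\pm1\}^m$ acts trivially on $\ZK$, and its characters are real. Hence $KO_G^*(\ZK)$ and the Bott sequence split into summands indexed by $\omega\in\Z_2^m$, compatibly with $R=\bigoplus R_\omega$.

\subsection{Passing to the toric manifold}
Let $M$ be a toric manifold. Let $\LL\subset\Z^m$ be the lattice spanned by the rows $\ell_1,\dots,\ell_n$ of $\lambda$; it is a direct summand. Let $G^\lambda$ be the quotient of $G$ with character group $\LL+2\Z^m$. It acts on $\ZK$, and its equivariant $K$-groups are the sums of the above summands over $\omega\in\Row$. A superscript $\lambda$ will denote this part of any of our objects.

Let $G_{(j)}\subset G^\lambda$ be the common kernel of the characters $\ell_1,\dots,\ell_j$. Multiplication by $2$ is an isomorphism $\Z^m/\LL\to(\LL+2\Z^m)/\LL$, so the squaring map $G^\lambda\to T^m$ identifies $G_{(n)}$ with $H$. We obtain a restriction map
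\[
KO^*_{G^\lambda}(\ZK)\to KO^*_H(\ZK)=KO^*(M).
\]
Let $\mathfrak a=(y^{\ell_1}-1,\dots,y^{\ell_n}-1)\subset R^\lambda$.

\begin{prop}\label{prop:red}
We have $KU^0(M)=R^\lambda/\mathfrak a$ and $KU^1(M)=0$. Restriction induces isomorphisms
\[
h^*(R^\lambda)\cong h^*(KU^0(M)),\qquad KO^{2p}_{G^\lambda}(\ZK)/r_p(\mathfrak a)\cong KO^{2p}(M).
\]
\end{prop}
In the polytopal case the first statement is due to Sankaran and Uma \cite{SU07}.

\begin{proof}
Put $C_j=\bigoplus_{|\sigma|=j}R^\lambda(\sigma)$. The simplicial boundary and an orientation of $K$ give a complex of $\Z[\LL]$-modules
\[
0\to R^\lambda\to C_n\to C_{n-1}\to\dots\to C_0\to0 .
\]
It is exact. Indeed, the $\tau$-summand of $C_*$ is $N^\lambda_\tau$ tensored with the augmented chain complex of the link of $\tau$, and the homology of that link is generated by its fundamental cycle.

Since $\lambda$ is characteristic, $\LL\to\widehat G^\lambda_\sigma$ is onto, with kernel of rank $n-|\sigma|$. So $C_j$ has projective dimension at most $n-j$, and $R^\lambda$ is projective over $\Z[\LL]$. In particular the elements $y^{\ell_j}-1$ form a regular sequence on $R^\lambda$. Let $R_{(j)}$ be the quotient by the first $j$ of them. The Gysin sequences of the circles $G_{(j-1)}/G_{(j)}$ show inductively that $KU^0_{G_{(j)}}(\ZK)=R_{(j)}$ and $KU^1_{G_{(j)}}(\ZK)=0$. This proves the first statement.

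The ring $R_{(j-1)}$ is graded by $\Row/\langle\ell_1,\dots,\ell_{j-1}\rangle$, a group in which $\ell_j\ne0$. The kernel of $R_{(j-1)}\to R_{(j)}$ is isomorphic to $R_{(j-1)}$ with the involution $f\mapsto-y^{-\ell_j}\bar f$. This involution shifts degrees by $\ell_j$, so the kernel is induced. Hence $h^*(R^\lambda)\cong h^*(KU^0(M))$.

By Lemma \ref{lem:Bou}, restriction is an isomorphism on each $W^p$. It is onto on $KU^0$, hence also on $KO^{2p}$. An element of the kernel vanishes in $W^p$, so it has the form $r_p(u)$. By \eqref{eq:bott} and surjectivity there is $\xi\in KO^{2p-2}_{G^\lambda}(\ZK)$ with $u-c_{p-1}\xi\in\mathfrak a$, and then $r_p(u)=r_p(u-c_{p-1}\xi)$.
\end{proof}

\section{The Witt ring}\label{sec:W}
In this section we use spectra with an action of the group $C_2$ of order two, together with the following standard facts.
\begin{enumerate}
\item[(i)] Conjugation acts on the $E_\infty$-rings $KU$ and $ku$, and $KU^{hC_2}=KO$. The tautological $E_\infty$-map $\Sigma^\infty_+BU(1)\to KU$ is equivariant. Multiplication by the Bott class is an equivariant equivalence $KU\wedge S^{1+\mathrm{sgn}}\simeq KU$ \cite{Ati66}.
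\item[(ii)] The Tate construction $(-)^{tC_2}$ is exact and lax symmetric monoidal, and it vanishes on induced spectra \cite[\S I.3]{NS18}.
\item[(iii)] An $E_2$-ring with $2=0$ in $\pi_0$ receives an $E_2$-map from $H\Z_2$. This is the theorem of Mahowald and Hopkins (see \cite{AB19}).
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:W}}
Form the finite homotopy limit of group rings
\[
\mathbf k=\holim_{\sigma\in K}\ ku[\widehat G^\lambda_\sigma],
\]
where $C_2$ acts by conjugation on $ku$ and by inversion on the groups. By Lemma \ref{lem:RB}(a), $\pi_*\mathbf k=R^\lambda[t]$. So $\mathbf k$ is connective, with $0$-truncation $HR^\lambda=\holim H\Z[\widehat G^\lambda_\sigma]$.

The fixed subgroup of $\widehat G^\lambda_\sigma$ is $\Omega_\sigma=\{\omega\in\Row\mid\omega\cap\sigma=\emptyset\}$, and $C_2$ acts freely on its complement. Put $\Phi=\holim\Sigma^\infty_+\Omega_\sigma$, a finite commutative ring spectrum. By (ii) we have compatible equivalences of ring spectra
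\[
\mathbf k^{tC_2}\simeq ku^{tC_2}\wedge\Phi,\qquad (HR^\lambda)^{tC_2}\simeq H\Z^{tC_2}\wedge\Phi .
\]
The cochain algebra of the poset $K$ with coefficients in $\sigma\mapsto\Z_2[\Omega_\sigma]$ is the subalgebra $\bigoplus_\omega C^*(P,P_\omega;\Z_2)\,\omega$ of the group algebra $C^*(P;\Z_2)[\Row]$. Therefore $\pi_{-*}(H\Z_2\wedge\Phi)=\HH^*$ as rings.

Since $KU/ku$ has homotopy only in degrees $\le-2$, we have $\pi_0ku^{hC_2}=\pi_0KO=\Z$. The norm of $1$ in this group is $2$, so $2=0$ in $\pi_0ku^{tC_2}$. By (iii) there are ring maps $H\Z_2\to ku^{tC_2}\to H\Z^{tC_2}$. They induce ring homomorphisms
\[
\HH^*\to\pi_{-*}\mathbf k^{tC_2}\to\pi_{-*}(HR^\lambda)^{tC_2}=\widehat H^*(C_2;R^\lambda).
\]
The $H\Z_2$-algebra $H\Z^{tC_2}$ has homotopy ring $\Z_2[\vartheta^{\pm1}]$ with $|\vartheta|=2$. So the composite extends to an isomorphism $\HH^*[\vartheta^{\pm1}]\cong\widehat H^*(C_2;R^\lambda)$. Setting $\vartheta=1$, and using Proposition \ref{prop:red} and Lemma \ref{lem:Bou}, gives a ring isomorphism
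\[
\Theta\colon\HH^*\to h^*(R^\lambda)\cong h^*(KU^0(M))\cong W^*(M).
\]

It remains to show that $\Theta(\HH^p)$ lies in $W^p$, and not just in $W^p\oplus W^{p+2}$. Each character of $G^\lambda_\sigma$ gives a map $BG^\lambda_\sigma\to BU(1)$, naturally in $\sigma$ and compatibly with products and inverses. By (i) these give equivariant maps $ku[\widehat G^\lambda_\sigma]\to KU^{BG^\lambda_\sigma}$. The homotopy colimit of the $BG^\lambda_\sigma$ is the Borel construction $(\ZK)_{hG^\lambda}$, which receives a map from $(\ZK)_{hH}\simeq M$. We get an equivariant map $\mathbf k\to KU^M$ inducing $R^\lambda\to KU^0(M)$.

Let $V=p-p\,\mathrm{sgn}$. The inclusion $S^0\to S^{\mathrm{sgn}}$ is an equivalence after the Tate construction, so $\pi_{-p}\mathbf k^{tC_2}=\pi_0(\mathbf k\wedge S^V)^{tC_2}$. The homotopy orbits of $\mathbf k\wedge S^V$ are connective. Hence the image of any $a\in\HH^p$ in this group lifts to $\pi_0(\mathbf k\wedge S^V)^{hC_2}$. If $x\in R^\lambda$ is the underlying class of the lift, then $\Theta(a)=[x]$. By (i) the lift maps to an element of
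\[
\pi_0(KU^M\wedge S^V)^{hC_2}\cong\pi_0(KU^M\wedge S^{2p})^{hC_2}=KO^{2p}(M),
\]
whose image under $c_p$ is $\pm x|_M$. Thus $\Theta(a)\in W^p(M)$.\qed

\subsection{Proof of Corollary \ref{cor:Sq}}
Let $F^p\subset KU^0(M)$ be the kernel of restriction to the $(2p-1)$-skeleton. Conjugation acts on $F^p/F^{p+1}=H^{2p}(M;\Z)$ by $(-1)^p$. So there is a multiplicative spectral sequence with first page $H^*(M;\Z_2)$, converging to $h^*(KU^0(M))=W^*(M)$.

For a line bundle $L$ we have $(L-1)+(\bar L-1)\equiv(L-1)^2\bmod F^3$. The first differential is therefore a derivation that squares classes of degree two. These generate the cohomology ring \cite{DJ91}, so the differential is $Sq^2$. By \cite[\S2.1]{CCP}, the $Sq^2$-homology in degree $2p$ has dimension $\dim\HH^p$. Theorem \ref{thm:W} then forces the spectral sequence to collapse at the second page.

The map $\HH^*\to h^*(R^\lambda)$ was constructed naturally for subcomplexes of $K$. A class $a\in\HH^p$ vanishes on $\{\sigma\in K\mid|\sigma|<p\}$, whose nerve has dimension less than $p$. So $\Theta(a)$ has a representative in the ideal generated by the $\prod_{i\in\sigma}(y_i^2-1)$ with $|\sigma|=p$. This ideal maps into $F^p$. Counting dimensions, $\Theta$ takes $\HH^{\ge p}$ onto the $p$-th term of the filtration of $W^*(M)$. Hence $\HH^*$ is isomorphic to the associated graded ring, which is the second page.

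The last assertion follows because the derivation $Sq^2$ is determined by the ring $H^*(M;\Z_2)$.\qed

\section{The ring of quadruples}\label{sec:E}
Here $K$ is arbitrary. For a quadruple $\xi$ we write $X=x\otimes x$ and $D=\Delta x$, and we use primes for a second quadruple. Thus
\[
\bar X=X,\qquad\bar D=\epsilon D,\qquad X=D+(1+s)\Lambda .
\]
The $s$-invariant elements of $B$ act on $\Gamma$. In $\Gamma$ we have $sb=-b$ for all $b\in B$, and $X\Delta u=\Delta(xu)$ for all $u\in R$.

\begin{prop}\label{prop:ring}
The formulas \eqref{eq:sum} and \eqref{eq:prod} make $E$ a commutative $\Z_4\times\Z_2^m$-graded ring with unit $(1,0,0,0)$.
\end{prop}
\begin{proof}
The sum satisfies (Q1)--(Q5), is associative, and respects the moves. The zero is $(0,0,0,0)$, and the negative of $\xi$ is $(-x,X-\Lambda,-g,-z)$. The move with $k=x\otimes x'$ and $u=0$ takes $\xi'+\xi$ to $\xi+\xi'$.

Let $(xx',\Lambda'',g'',z'')$ be the product. Conditions (Q1) and (Q5) are clear, and (Q2) reads $(X-D)X'+D(X'-D')=XX'-DD'$. For (Q3), start from $\bar\Lambda''=\bar\Lambda X'+\epsilon D\bar\Lambda'$. If $\epsilon=1$, the condition follows at once. If $\epsilon=-1$, the identity $DX'-D\Lambda'=DD'+D\Lambda'-(1-s)D\Lambda'$ gives
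\[
\bar\Lambda''=\Lambda''+(1-\delta')DD'+(1-s)(gX'-Dg'-D\Lambda'),
\]
as required. In $\Gamma$ we have $\bar\Lambda'-\Lambda'=\delta'D'+2g'$, so for either sign
\[
g''+\bar g''=(g+\bar g)X'+D(g'+\bar g')+\delta\delta'DD'.
\]
This gives (Q4), because $\gamma_{p+p'}\equiv\gamma_p+\gamma_{p'}+\delta_p\delta_{p'}\bmod2$.

Associativity and the law $(\xi_1+\xi_2)\xi'=\xi_1\xi'+\xi_2\xi'$ hold for the quadruples themselves, by substitution and the identity $\delta_{p+p'}=\delta+\epsilon\delta'$. Applying the move $(k,u)$ to $\xi$ applies the move $(kX',ux')$ to $\xi\xi'$. So all remaining axioms follow once we show that $\xi\xi'\sim\xi'\xi$.

Put $k=\Lambda\cdot s\Lambda'$. The second components of $\xi\xi'$ and $\xi'\xi$ differ by
\[
\Lambda(X'-D')-\Lambda'(X-D)=(1-s)k.
\]
By (Q3),
\[
\bar k=\big(\Lambda+\delta D+(1-s)g\big)\big(s\Lambda'+\delta'D'-(1-s)g'\big).
\]
In $\Gamma$ we have the three identities
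\begin{gather*}
\Lambda\cdot(1-s)g'=(X-D)g',\qquad (1-s)g\cdot s\Lambda'=g(X'-D'),\\
(1-s)g\cdot(1-s)g'=0 .
\end{gather*}
Expanding $\bar k$ with their help, we get
\[
\bar k-k=(gX'+\epsilon Dg'-\delta D\Lambda')-(g'X+\epsilon'D'g-\delta'D'\Lambda)+\delta\delta'DD' .
\]
The element $u=-\delta\delta'xx'$ satisfies $u-\epsilon\epsilon'\bar u=0$. So the move $(k,u)$ takes $\xi'\xi$ to $\xi\xi'$.
\end{proof}

Let $Z^p_\omega\subset R_\omega$ be the image of the first component map $E^p_\omega\to R_\omega$.

\begin{lem}\label{lem:E}
\begin{enumerate}
\item[(a)] The map $z\mapsto(0,0,0,2z)$ identifies $h^{-\epsilon}(R_\omega)$ with the kernel of $E^p_\omega\to Z^p_\omega$.
\item[(b)] If $x\in R_\omega$ satisfies \textup{(Q1)}, then \textup{(Q2)--(Q4)} have a solution. The class
\[
o_p(x)=\big[\tfrac12(z+\epsilon\bar z)\big]\in h^\epsilon(R_\omega)
\]
depends only on $x$, and it vanishes if and only if $x\in Z^p_\omega$. Moreover $o_{p+2}(x)=o_p(x)+[x]$.
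\end{enumerate}
\end{lem}
\begin{proof}
We use Lemma \ref{lem:RB}(b) throughout.

(a) If $x=0$, moves make first $\Lambda$ and then $g$ zero, and then (Q4) says that the last entry is even. A move preserving $\Lambda=0$ and $g=0$ has $k=\Delta u_1$ in $\Gamma$, and $u=u_1+\epsilon\bar u_1+2u_2$ for some $u_2$. It changes the last entry by $2(u_2-\epsilon\bar u_2)$, and every $u_2$ occurs.

(b) Choose $\Lambda$ satisfying (Q2). The right side of (Q3) is killed by $1+s$, so $g$ exists. Then $1-s$ kills $g+\bar g$, so $z$ exists. Since $g+\bar g$ is self-conjugate, $z\equiv\bar z\bmod2$.

Two solutions differ by a move \eqref{eq:move}, which does not change $z+\epsilon\bar z$, followed by a change $z\mapsto z+2u$. So $o_p(x)$ is well defined, and it vanishes exactly when (Q5) can be achieved. Finally, replacing $z$ by $z+x$ turns a solution for $p$ into a solution for $p+2$.
\end{proof}

\subsection{Shifting the degree}
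Let $\partial I$ be the complex consisting of two disjoint vertices $1,2$. In its ring $R$ put
\[
a=y_1y_2,\qquad b=y_1^{-1}y_2,\qquad\zeta=a-b .
\]
At the face $\{1\}$ we have $\bar a=b$, and at the face $\{2\}$ we have $a=b$. Checking at these two faces shows that
\[
\hat w=(\zeta,\ -\zeta\otimes b,\ -a\otimes\zeta,\ 0)
\]
is a quadruple of degree $(1,\{1,2\})$. Indeed, all entries vanish at $\{2\}$. At $\{1\}$, both sides of (Q3) equal $a\otimes b-b\otimes a$, and $g+\bar g=(1+s)g+\Delta\zeta$.

The restriction of $R_{\{1,2\}}$ to the face $\{2\}$ is onto a free $\Z[C_2]$-module, and its kernel is $\zeta\,\Z[y_1^{\pm2}]$. Therefore
\begin{equation}\label{eq:free}
R_{\{1,2\}}=\Z\zeta\oplus(\text{a free $\Z[C_2]$-module}).
\end{equation}

The ring $E$ is natural for restriction to subcomplexes, for relabelling the vertices, and for passing from $K$ to a join $K*K'$. Let $R'$ and $E'$ be the rings of $K*\partial I$, and let $\omega'$ be the union of $\omega$ with the two new vertices.

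\begin{lem}\label{lem:shift}
Multiplication by $\hat w$ maps $E^p_\omega$ isomorphically onto the group of elements of ${E'}^{\,p+1}_{\omega'}$ whose first component lies in $R_\omega\zeta$.
\end{lem}
\begin{proof}
We have $R'_{\omega'}=R_\omega\otimes R_{\{1,2\}}$. By \eqref{eq:free}, multiplication by $\zeta$ is injective on $R_\omega$ and induces isomorphisms $h^\pm(R_\omega)\cong h^\mp(R'_{\omega'})$. So $\hat w$ induces an isomorphism between the kernels in Lemma \ref{lem:E}(a).

The verification of (Q1)--(Q4) for a product did not use (Q5). Hence $o_{p+1}(x\zeta)=o_p(x)\zeta$ whenever $\bar x=\epsilon_px$. By Lemma \ref{lem:E}(b), $x\zeta$ is a first component in degree $p+1$ if and only if $x$ is one in degree $p$. The lemma follows.
\end{proof}

\section{The $KO$-ring}\label{sec:KO}
We now construct a ring homomorphism $\kappa$ from $\bigoplus_pKO_G^{2p}(\ZK)$ to $E$, beginning in degree zero.

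\subsection{Determinants}
Let $S$ be an abelian group, written multiplicatively. Put $\Gamma(S)=\Z[S\times S]/(1+s)$ and
\[
\widetilde\Gamma(S)=\big(\Gamma(S)\oplus\R[S]\big)\big/\{(\Delta u,-u)\mid u\in\Z[S]\}.
\]
Note that $(0,h)=0$ if and only if $h\in2\Z[S]$. A word $\bv=(\chi_1,\dots,\chi_N)$ in $S$ defines an $S$-graded Hermitian space $\C^\bv$, whose $i$-th basis vector has weight $\chi_i$. Put
\[
x(\bv)=\sum_i\chi_i,\qquad\Lambda(\bv)=\sum_{i<j}\chi_i\otimes\chi_j .
\]
These satisfy (Q2). For concatenations and for lexicographically ordered tensor products of words, they obey the first two components of \eqref{eq:sum} and \eqref{eq:prod}. The word of inverse letters is denoted by $\bar\bv$.

For a weight-preserving permutation matrix $\pi\colon\C^\bv\to\C^{\bv'}$, put
\[
\inv\pi=\sum_{i<j,\ \pi(i)>\pi(j)}\chi_i\otimes\chi_j\in\Gamma(S).
\]

\begin{lem}\label{lem:Det}
There is a unique function $A\mapsto\Det A\in\widetilde\Gamma(S)$ on weight-preserving unitary isomorphisms $A\colon\C^\bv\to\C^{\bv'}$ with the following properties. It takes compositions to sums. For permutation matrices, $\Det\pi=(\inv\pi,0)$. For an automorphism with determinant $\exp(\pi\sqrt{-1}\,h_\chi)$ in weight $\chi$, we have $\Det A=(0,\sum h_\chi\chi)$.

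This function is natural in $S$ and additive for direct sums. If $\Det A=(g,h)$ and $\Det A'=(g',h')$, then
\begin{gather*}
(1-s)g=\Lambda(\bv)-\Lambda(\bv'),\qquad\Det\bar A=(\bar g,-\bar h),\\
\Det(A\otimes A')=(gX'+Dg',\ hx'+xh').
\end{gather*}
Here $\bar A\colon\C^{\bar\bv}\to\C^{\bar\bv'}$ is the entrywise conjugate, and $x,x'$ are the characters of the sources of $A,A'$.
\end{lem}
\begin{proof}
A pair of letters that is inverted twice contributes $\chi\otimes\chi'+\chi'\otimes\chi=0$. So $\inv$ takes compositions to sums. A transposition of two equal letters $\chi$ is conjugate to an adjacent one, so it has $\inv=\Delta\chi$. Since $(\Delta\chi,0)=(0,\chi)$, the two prescriptions agree on permutation automorphisms.

Every $A$ is a permutation matrix composed with an automorphism, and the second prescription is invariant under conjugation by permutation matrices. This gives existence and uniqueness. For the same reason, the other claims need only be checked on permutations and on automorphisms, after writing $A\otimes A'=(A\otimes1)(1\otimes A')$. There they follow from the definitions. For example, $\inv(\pi\otimes1)=(\inv\pi)X'$ and $\inv(1\otimes\pi')=D\inv\pi'$.
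\end{proof}

For $\sigma\in K$ let $Q_\sigma$ be the set of $q\in\ZK\cap[0,1]^m$ with $q_i=0$ for all $i\in\sigma$. It is star-shaped about the point whose other coordinates are $1$, and $G_\sigma$ fixes it pointwise. A word $\bv$ in $\widehat G$ defines a product $G$-bundle $\underline\C^\bv$ over $\ZK$. Over a point of $Q_\sigma$, a map of such bundles preserves $\widehat G_\sigma$-weights.

\begin{lem}\label{lem:lift}
Let $A\colon\underline\C^\bv\to\underline\C^{\bv'}$ be a unitary isomorphism of $G$-bundles, all letters having degree $\omega$. There are $g\in\Gamma_\omega$ and continuous maps $h_\sigma\colon Q_\sigma\to\R\otimes R(\sigma)_\omega$, compatible with restriction to smaller faces, such that
\[
\Det A_q=(g,h_\sigma(q))\in\widetilde\Gamma(\widehat G_\sigma)\qquad\text{for all }q\in Q_\sigma .
\]
The pair $(g,h)$ is unique up to $(g,h)\mapsto(g+\Delta u,h-u)$ with $u\in R_\omega$. It satisfies $(1-s)g=\Lambda(\bv)-\Lambda(\bv')$.
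\end{lem}
\begin{proof}
We have $x(\bv)=x(\bv')$ in $R$. By Lemma \ref{lem:RB}(b) there is $g$ with $(1-s)g=\Lambda(\bv)-\Lambda(\bv')$, and it is unique up to $\Delta R_\omega$. Any solution must satisfy this equation, by Lemmas \ref{lem:Det} and \ref{lem:RB}(a).

Given $g$, the required identity determines $h_\sigma(q)$ modulo $2R(\sigma)_\omega$, continuously in $q$ and compatibly in $\sigma$. Choose a continuous lift on each contractible $Q_\sigma$. For $\tau\subset\sigma$, the two lifts differ on $Q_\sigma$ by a constant in $2R(\tau)_\omega$, and these constants form a $1$-cocycle. By Lemma \ref{lem:RB}(a) it is a coboundary. So compatible lifts exist, and they are unique up to $2R_\omega$.
\end{proof}

We write $\Det A=(g,h)$ for such a pair.

\begin{prop}\label{prop:zero}
There is a ring homomorphism $\kappa\colon KO^0_G(\ZK)\to\bigoplus_\omega E^0_\omega$ that preserves $\omega$, has first component $c_0$, and satisfies $\kappa r_0(y^v)=\rho_0(v)$. It is natural for subcomplexes, relabellings and the projections $\mathcal Z_{K*K'}\to\ZK$.
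\end{prop}
\begin{proof}
Let $V$ be a real $G$-bundle of degree $\omega$ with an invariant metric, and suppose that there is a unitary isomorphism $V\otimes\C\cong\underline\C^\bv$. The real structure is then coordinatewise conjugation followed by a unitary isomorphism $A\colon\underline\C^{\bar\bv}\to\underline\C^\bv$, and $A\bar A=1$.

Let $\Det A=(g,h)$. By Lemma \ref{lem:Det}, $(g+\bar g,h-\bar h)=0$ at every point. So $h_\sigma-\bar h_\sigma$ is integral, hence constant on $Q_\sigma$. These constants define $z\in R_\omega$ with $\bar z=-z$ and $g+\bar g=\Delta z$. Thus
\[
\kappa(V)=(x(\bv),\Lambda(\bv),g,z)
\]
is a quadruple of degree $(0,\omega)$.

Changing $(g,h)$ by $u$, as in Lemma \ref{lem:lift}, applies the move $(0,-u)$. Another trivialization differs from the given one by some $U\colon\underline\C^\bv\to\underline\C^{\bv'}$, and it replaces $A$ by $UA\bar U^{-1}$. If $\Det U=(k,f)$, then
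\[
\Lambda(\bv')=\Lambda(\bv)-(1-s)k,\qquad\Det(UA\bar U^{-1})=(g+k-\bar k,\ h+f+\bar f).
\]
This is the move $(-k,0)$. Any two invariant metrics are isometric, so $\kappa(V)\in E^0_\omega$ is well defined. Lemma \ref{lem:Det} shows that $\kappa$ is additive, multiplicative and natural.

Now let $V$ be any real $G$-bundle of degree $\omega$. By Proposition \ref{prop:KU}, there is a product bundle $\underline\C^\bv$ whose sum with $V\otimes\C$ is isomorphic to a product bundle. Then both $r(\underline\C^\bv)$ and $V\oplus r(\underline\C^\bv)$ are of the kind considered above. So those bundles form a cofinal submonoid, and $\kappa$ extends uniquely to $KO^0_G(\ZK)$.

For $V=r(y^v)$, take $\bv=(y^v,y^{-v})$. Then $A$ is the transposition, and $\kappa(V)=\rho_0(v)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:G}}
\emph{Step 1: extending $\kappa$ to all even degrees.}
For $K=\partial I$ and $\lambda=(1,-1)$ we have $M=S^2$, and $\zeta$ restricts to a generator of $\widetilde{KU}{}^0(S^2)$. This generator lies in $\im c_1$. By Proposition \ref{prop:red} and Lemma \ref{lem:Bou}, there is a class $w\in KO^2_G(\mathcal Z_{\partial I})$ in the summand $\omega=\{1,2\}$ with $c_1(w)=\zeta$.

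Let $K$ be arbitrary, let $j\ge0$, and let $\xi\in KO_G^{-2j}(\ZK)$ lie in the summand $\omega$. On the join of $K$ with $j$ copies of $\partial I$ we have the class $\xi w_1\cdots w_j$ of degree zero. Its complexification is $c_{-j}(\xi)\zeta_1\cdots\zeta_j$. By Lemma \ref{lem:shift}, applied $j$ times, there is a unique $\kappa(\xi)\in E^{-j}_\omega$ with
\[
\kappa(\xi)\,\hat w_1\cdots\hat w_j=\kappa(\xi w_1\cdots w_j).
\]
This $\kappa$ is additive and natural, and its first component is $c_{-j}$. It is multiplicative: apply Proposition \ref{prop:zero} to
\[
(\xi\xi')\,w_1\cdots w_{j+j'}=(\xi w_1\cdots w_j)(\xi'w_{j+1}\cdots w_{j+j'}),
\]
and use that $E$ is commutative and associative.

For $m=0$ we have $R=\Z$ and $h^-(\Z)=0$, so elements of $E^0$ are determined by their first components. Hence $\kappa$ takes the Bott class in $KO^{-8}(pt)$ to $1$. We obtain a $\Z_4$-graded ring homomorphism $\kappa\colon\bigoplus_pKO_G^{2p}(\ZK)\to E$.

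\smallskip
\emph{Step 2: $\kappa(\eta^2)=\nu_{-1}$.}
For $m=0$, Lemma \ref{lem:E}(a) shows that $\kappa(\eta^2)$ is $0$ or $\nu_{-1}$. So it suffices to show that $\kappa(\eta^2w)\neq0$ on $\partial I$. Since $\eta^2w=r_0(\zeta)=r_0(a)-r_0(b)$, this element is the difference of
\[
(a+\bar a,\ a\otimes\bar a,\ \bar a\otimes a,\ 0)\qquad\text{and}\qquad(b+\bar b,\ b\otimes\bar b,\ \bar b\otimes b,\ 0).
\]
Put $k=-\zeta\otimes a$. Checking at the faces $\{1\}$ and $\{2\}$ gives
\[
a\otimes\bar a+(1-s)k=b\otimes\bar b,\qquad \bar a\otimes a+\bar k-k=\bar b\otimes b+\Delta\zeta .
\]
So the move $(k,-\zeta)$ takes the first quadruple to the second one plus $(0,0,0,-2\zeta)$. This last element is non-zero by \eqref{eq:free} and Lemma \ref{lem:E}(a).

\smallskip
\emph{Step 3: $\kappa r_p(y^v)=\rho_p(v)$.}
By naturality we may take $K$ to be the full simplex. Then $h^-(R)=0$, and $h^+(R)=\Z_2$ is generated by $1\in R_0$. The two sides have the same first component. By Lemma \ref{lem:E}(a) they agree, unless $p$ is odd and $v\equiv0\bmod2$.

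In that case their difference is detected on the subcomplex $\{\emptyset\}$, where $y^v=1$. So we may assume $m=0$. There $r_1(1)=0$ and $r_{-1}(1)=\eta^2$, while
\[
\rho_1(0)=(0,0,-1,2)\sim0,\qquad\rho_{-1}(0)=(0,0,-1,0)\sim\nu_{-1}.
\]
The claim follows from Step 2.

\smallskip
\emph{Step 4: bijectivity.}
Fix $\omega$ and omit it from the notation. By Step 1, $\im c_p\subset Z^p$. Conversely, let $x\in Z^p$. By Lemma \ref{lem:Bou} we can write $x=c_p\xi+x'$ with $x'\in\im c_{p+2}$. Then $x'\in Z^p\cap Z^{p+2}$, so $[x']=o_{p+2}(x')-o_p(x')=0$ by Lemma \ref{lem:E}(b). Thus $x'\in\im(c_pr_p)$, and we conclude that $Z^p=\im c_p$.

By Lemmas \ref{lem:E}(a) and \ref{lem:Bou}, the kernel of $E^p\to Z^p$ is $W^{p+1}\oplus W^{p-1}$. Formula \eqref{eq:prod} gives
\[
\nu_{\pm1}\cdot(x,\Lambda,g,z)=(0,0,0,2x).
\]
Hence $\nu_1E^{p-1}$ is exactly the summand $W^{p-1}$. By \eqref{eq:bott} and Step 2, $\kappa$ maps $\ker c_p=\eta^2W^{p+1}$ isomorphically onto the other summand. So $KO^{2p}_G(\ZK)\to E^p/\nu_1E^{p-1}$ is an isomorphism on the kernel and on the image of $c_p$. It is therefore an isomorphism.\qed

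\subsection{Proof of Theorem \ref{thm:main}}
The ideal $\mathfrak a$ is additively spanned by the $y^{v+\ell}-y^v$, where $v\in\LL+2\Z^m$ and $\ell$ is a row of $\lambda$. By Theorem \ref{thm:G} and Proposition \ref{prop:red}, the even part of $KO^*(M)$ is the quotient of $E^\lambda$ by $\nu_1$ and the elements $\rho_p(v+\ell)-\rho_p(v)$.

In this quotient the $\rho_p(v)$ span $\im r_p$, and $\nu_{-1}=\eta^2$. By \eqref{eq:bott}, multiplication by $\eta$ maps the even part onto the odd part, with kernel $\bigoplus_p\im r_p$. This gives the remaining relations.\qed

\begin{rem}
The proof shows how to compute a product. By Step 4, $o_p$ is the projection of $h^{\epsilon}=W^p\oplus W^{p+2}$ onto $W^{p+2}$. Choose quadruples $\theta_i$ lifting a homogeneous basis of $W^*$. After subtracting suitable $\theta_k$, a product $\theta_i\theta_j$ of degree $p$ has first component $u+\epsilon\bar u$ for some $u$. After subtracting $r_p(u)$ as well, it can be moved to the form $(0,0,0,2z)$. Modulo $\nu_1$ this equals $r_p(u')$, for any $u'$ representing $o_{p-1}(z)$.

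Each step solves linear equations in the bases of Lemma \ref{lem:RB}. We do not have a closed formula for the $\theta_i$ in terms of simplicial cocycles in general. The next example is a case where one exists.
\end{rem}

\begin{exm}
Let $M$ be any toric manifold over the $n$-cube, for instance a Bott manifold. Then $K$ is the join of $n$ copies of $\partial I$, with vertices $i,i'$. For $J\subset[n]$ put $\zeta_J=\prod_{i\in J}\zeta_i$ and $\omega_J=\bigcup_{i\in J}\{i,i'\}$. Call $J$ admissible if $\omega_J\in\Row$. For admissible $J$, let $\theta_J\in KO^{2|J|}(M)$ be the restriction of $\prod_{i\in J}w_i$.

The ring $R$ of $\partial I$ is the sum of $\Z\cdot1$, $\Z\zeta$ and a free $\Z[C_2]$-module, compatibly with its grading. So the $\theta_J$ form a basis of $W^*(M)$. Together with the images of the $r_p$, they span the even part of $KO^*(M)$.

For $\partial I$ we have $h^-(R_0)=0$, so $c_2$ is injective on the summand $\omega=0$. Since $\zeta_i^2=y_i^2+y_i^{-2}-2$, it follows that $w_i^2=r_2(y_i^2-1)$. Therefore
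\[
\theta_J\,\theta_{J'}=
\begin{cases}
\theta_{J\cup J'}&\text{if }J\cap J'=\emptyset,\\[2pt]
r_{|J|+|J'|}\big((y_i^2-1)\,\zeta_{J\setminus i}\,\zeta_{J'\setminus i}\big)&\text{if }i\in J\cap J'.
\end{cases}
\]
All other products follow from $r_p(u)\,\xi=r_{p+q}(u\,c_q\xi)$ for $\xi\in KO^{2q}(M)$, together with $c_{|J|}\theta_J=\zeta_J$.
\end{exm}

\end{document}
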